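# Nonadaptive reductions cannot prove the Permanent-of-Gaussians Conjecture unless the counting hierarchy collapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hardness arguments for BosonSampling, random circuit sampling and IQP rest on conjectures that typical amplitudes are #P-hard to estimate to inverse-polynomial precision. Precision exp(−n^α) is known to be hard for BosonSampling and random circuits, for every α > 0. We show that no nonadaptive worst-case to average-case reduction can close this gap, for any of the three models, unless the counting hierarchy collapses to ZPP^PP. The reduction may use any algebraic property of the problem and any oracle in the polynomial hierarchy. Under a subexponential form of the assumption, even precision exp(−n^{o(1)}) is unattainable. The same method rules out basing one-way puzzles on #P-hardness by classical nonadaptive reductions.

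## 1. The problem and previous work

Aaronson and Arkhipov [AA] conjectured that estimating Per(X) to relative error 1/poly(n), for most n×n Gaussian matrices X, is #P-hard. This is the Permanent-of-Gaussians Conjecture. There are analogous conjectures for IQP circuits [BMS] and random circuits [BFNV].

The main approach has been to make worst-case to average-case reductions tolerate more error [AA, BFNV, BFLL, KMM]. The best result is due to Bouland, Datta, Fefferman and Hernández [BDFH]. For every α > 0, they show that estimating |Per X|²/n! to within exp(−n^α) is #P-hard under BPP^NP reductions. They assume permanent anticoncentration, which Koehler and Leung [KL] have since proved.

These reductions share one form. They map a worst-case instance to a list of random instances, ask for all the estimates, and decode, possibly using an NP oracle. The worst-case problem is shown to be #P-hard separately, often by adaptive binary search.

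**Can a reduction of this form reach precision 1/poly(n)?**

Earlier barriers do not answer this question. Most concern particular techniques, such as polynomial extrapolation, and [BDFH] gives ways around them. Aaronson and Chen [AC] proved a relativization barrier, but algebraic reductions need not relativize. For NP, Feigenbaum and Fortnow [FF] and Bogdanov and Trevisan [BT] showed that nonadaptive worst-case to average-case reductions imply a collapse. No such general theorem is expected for #P, since the exact permanent has such a reduction.

We show that the answer is no, unless the counting hierarchy CH = PP ∪ PP^PP ∪ ⋯ collapses.

## 2. Results

### Definitions

A *counting function* has the form g(z)/2^{poly(|z|)} with g ∈ GapP. The parameters n and k below are written in unary.

An *ensemble* consists of distributions μₙ on strings of length poly(n), and complex numbers aₙ(y), with three properties:

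1. μₙ is samplable in polynomial time.
2. Given (1ⁿ, y, 1ʲ), counting functions approximate Re aₙ(y) and Im aₙ(y) to within 2^{−j}.
3. E_{y∼μₙ} |aₙ(y)|² ≤ poly(n).

An *estimator* is an oracle O such that, for all n, k ≥ 1,

$$\Pr_{y\sim\mu_n}\big[\,|O(n,k,y)-a_n(y)|>1/k\,\big]\le 1/k .$$

Answers are written in a fixed-point format with poly(n, log k) bits and spacing at most 1/(4k).

There are two main examples.

- **Gaussian permanents.** Take a(X) = Per(X)/√(m!) for an m×m Gaussian matrix, rounded as usual to polynomially many bits. The index n encodes m and the precision. Independent centred entries of variance at most 1 + 1/m give E|a|² ≤ e.
- **Random circuits.** Take a(C,s) = 2^{m/2}⟨s|C|0^m⟩. Here s is uniform, and C comes from any samplable distribution of m-qubit circuits with efficiently computable gates. Unitarity gives E|a|² = 1. This includes IQP and random circuits of every polynomial depth.

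By Markov's inequality, one call to an estimator gives an additive estimate of |a|² on most instances. For complex Gaussian permanents it also gives a relative estimate, because Pr[|a| ≤ η] = O(mη²) by [KL, Theorem 1.1]. A reduction to either of these problems is therefore a reduction to estimation in our sense.

A *reduction* from a promise problem Π to estimation is a randomized polynomial-time machine with access to O and to a fixed language in PH. For every estimator O, it must decide every instance in the promise with probability at least 2/3. It is *nonadaptive* if it lists all its queries to O before seeing any answer.

We call Π *#P-hard* if P^{#P} ⊆ P^Π. This deterministic Turing reduction may be fully adaptive. It must be correct however queries outside the promise are answered.

### Statements

**Theorem 1.** If a #P-hard promise problem reduces nonadaptively to estimation for some ensemble, then

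$$\mathsf{CH}=\mathsf{BP}\cdot\mathsf{PP}=\mathsf{ZPP}^{\mathsf{PP}}.$$

Here BP·PP is the class of languages with a bounded-error randomized many-one reduction to PP.

**Corollary 2.** Suppose the reduction may instead write k in binary, with k ≤ exp(N^{o(1)}) on inputs of length N. Then for every α > 0, every language in PP^PP has a BP·PP algorithm running in time 2^{O(N^α)}.

Unless this subexponential collapse occurs, the threshold for nonadaptive reductions is now determined. Precision exp(−n^α) is attainable for every α > 0 by [BDFH, KL], and precision exp(−n^{o(1)}) is not.

For adaptive reductions we need an extra hypothesis. A *tail certificate* is a PH predicate G(n,k,y) that holds with μₙ-probability at least 1 − 1/k and implies |aₙ(y)| ≤ poly(n,k).

**Theorem 3.** For an ensemble with a tail certificate, Theorem 1 also holds for adaptive reductions.

Khurana and Tomer [KT] built one-way puzzles from the hardness of #P together with the conjectures above. Whether the conjectures can be removed is open. Chen, Morimae and Yamakawa [CMY] gave a relativization barrier. We give an unrelativized one.

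Let a uniform polynomial-size family of Hadamard–Toffoli circuits sample puzzle–solution pairs (s,v) with probabilities πₙ(s,v). An *inverter* is a randomized oracle O, using fresh randomness for each query, such that (s, O(n,k,s)) is within statistical distance 1/k of πₙ when s is sampled honestly. Every inverter breaks the puzzle. Reductions to inversion are defined as above.

**Theorem 4.** If a #P-hard promise problem has a classical nonadaptive reduction to inversion for such a sampler, then CH = BP·PP = ZPP^PP.

**Scope.** We do not refute the Permanent-of-Gaussians Conjecture under arbitrary adaptive reductions, since we know no tail certificate for permanents. Nor do we show that sampling is classically easy. Non-collapse of CH is a different assumption from non-collapse of PH. It is the one used, for example, as evidence that PP ⊄ BQP/qpoly [Y].

**Order of quantifiers.** Letting the reduction from Π depend on the estimator changes nothing. The estimators form a compact product of finite sets, one for each (n,k). Each of the countably many reductions is correct on a closed subset. If these subsets cover the space, one has interior by Baire's theorem. Hard-wiring finitely many answer tables then makes that reduction correct for all estimators.

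### The idea

Our argument shares an ingredient with the method that Arora, Bhattacharyya, Manokaran and Sachdeva [ABMS] used to test Gaussian permanent oracles. In their recursion, pointwise error bounds multiply from stage to stage, while root-mean-square errors only add. Rare huge values are handled by a cutoff at a polynomial threshold and a moment bound.

We use a similar cutoff and moment bound in the simulation of an oracle inside a GapP sum. Below a polynomial cutoff, a low-degree polynomial in the amplitude can imitate an estimator. This alone is not enough: promise problems about bounded GapP functions are already #P-hard under Turing reductions [MPR]. The difficulty lies above the cutoff, where the polynomial is exponentially large.

We choose a polynomial of degree d for which the logarithm of this blow-up is O(|a|²/d). These logarithms add, so the second moment controls their sum. For large d, the total blow-up is smaller than the exponential gain from a majority vote. Finally, an exact version of the tester of [ABMS] makes the resulting collapse zero-error.

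## 3. Standard tools

We use Hoeffding's inequality and the following results.

- **Closure [FFK].** Counting functions are closed under polynomial-time substitution, subtraction, uniform exponential-size sums and uniform polynomial-size products. This holds relative to any oracle.
- **Approximate counting [S].** A probability ν defined by a randomized polynomial-time machine with a PH oracle can be approximated within a factor 2 in FP^PH. In particular, one can compute ν̃ ∈ [ν, 4ν] that is zero or a power of two.
- **Removing PH [TO, Lemma 2.3].** For f ∈ GapP^PH and any polynomial e, there is g ∈ GapP such that, for every z, Pr_ω[g(z,ω) = f(z)] ≥ 1 − 2^{−e(|z|)}. Here ω is uniform of polynomial length.
- **Permanents and circuits.** The permanent of 0/1 matrices is #P-complete [V]. Output probabilities of Hadamard–Toffoli circuits are counting functions (see [FR]).

All machines are clocked, so their time bounds hold whatever answers they receive.

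Identify a language with its indicator function. Call L *approximable* if there is a counting function F such that, for every N and for uniform ω of length poly(N),

$$\Pr_\omega\Big[\,|F(x,1^N,\omega)-L(x)|\le 2^{-N}\ \text{ for all } |x|\le N\Big]\ge 1-2^{-N}.$$

This is a version of the class AWPP with random advice.

## 4. Algorithms of bounded energy

A *response* is a function φ: [0,∞) → [0,1] with |φ(W) − W| ≤ W² for 0 ≤ W ≤ 1.

A *draw algorithm* A(u;r) is a polynomial-time machine with input u, coins r, a PH oracle, and one extra operation called a *draw*. To make a draw, it names a string z. This specifies weights w(z,v) ≥ 0, where w is a fixed counting function and v ranges over strings of polynomial length. Let W = Σᵥ w(z,v) be the total weight. Under the response φ, the draw returns

- v with probability φ(W)·w(z,v)/W;
- ⊥ with probability 1 − φ(W).

If W = 0, it returns ⊥. Draws use independent randomness and may be adaptive.

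The *energy* 𝓔(u,r) is the maximum, over all sequences of outcomes, of the sum of the total weights W of the draws made. We say that Π has a *bounded-energy algorithm* if some draw algorithm satisfies both conditions below.

- **(a)** For every response, it decides each u in the promise with probability at least 3/5.
- **(b)** For every u, whether in the promise or not, E_r 𝓔(u,r) ≤ poly(|u|).

**Theorem 5.** If Π has a bounded-energy algorithm, then every language in P^Π is approximable.

The proof uses the polynomial behind amplitude amplification [BHMT]. Let T_d be the Chebyshev polynomial, with d a power of two. Define

$$\varphi_d(W)=\frac{1-T_d(1-2W/d^2)}{2},\qquad \lambda_d(W)=|\varphi_d(W)|+|1-\varphi_d(W)|.$$

Since φ_d(0) = 0, the quotient ψ_d(W) = φ_d(W)/W is a polynomial. Its coefficients are dyadic rationals computable in time poly(d).

**Lemma 6.** For 0 ≤ W ≤ 1 we have W − W² ≤ φ_d(W) ≤ W. For all W ≥ 0,

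$$0\le \ln\lambda_d(W)\le \min\{\,2W/d,\ d\ln(4+4W)\,\}.$$

*Proof.* For W ≤ d², write √W = d sin θ with θ ∈ [0,π/2]. Then φ_d(W) = sin²(dθ), so λ_d(W) = 1. Also |sin dθ| ≤ d sin θ, so φ_d(W) ≤ W.

If W ≤ 1, then √W ≤ dθ ≤ (π/2)√W ≤ π/2. Hence φ_d(W) ≥ sin²√W ≥ W − W².

For W = ξd² with ξ > 1, we have

$$\lambda_d(W)=\max\{1,|1-2\varphi_d(W)|\}=T_d(2\xi-1)\le(4\xi)^d.$$

The two upper bounds follow from ln(4ξ) ≤ 2ξ and ξ ≤ W. ∎

*Proof of Theorem 5.* Let A be the bounded-energy algorithm. Let D decide L with oracle Π, never repeating a query. Fix N. On inputs of length at most N, the machine D makes at most q = poly(N) queries, each of length at most q.

Let U be the set of all strings of length at most q. Let S = poly(N), with S ≥ 1, bound the expected energy on U. Set γ = 1/(800q), and let d be the least power of two with 2S/d ≤ γ.

**Step 1: signed draws.** Give outcome v of a draw the signed weight ψ_d(W)w(z,v). Give ⊥ the signed weight 1 − φ_d(W). These weights are counting functions, and they sum to exactly 1.

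Put φ\* = |φ_d|/λ_d. This function takes values in [0,1] and equals φ_d on [0,1], so it is a response. For every outcome,

$$|\text{signed weight}|=\lambda_d(W)\cdot(\text{probability under }\varphi^*).\tag{1}$$

Let c(u,r) be the maximum, over all outcome sequences of A(u;r), of the sum of ln λ_d(W) over its draws. Lemma 6 gives

$$\mathbb E_r\,c(u,r)\le 2S/d\le\gamma\qquad(u\in U).$$

Every W that can occur is at most 2^{poly(N)}. The second bound in Lemma 6 therefore gives 0 ≤ c(u,r) ≤ C for some C = poly(N).

**Step 2: fixing the coins.** For u in the promise, let e(u,r) be the probability that A(u;r) errs under φ\*. By (a), E_r e(u,r) ≤ 2/5.

Choose independent coin strings r₁, …, r_M, with M odd. Call this choice *good* if

$$\sum_{i=1}^M c(u,r_i)\le2\gamma M\quad\text{for all }u\in U,\tag{2}$$

$$\sum_{i=1}^M e(u,r_i)\le0.45M\quad\text{for all }u\in U\text{ in the promise.}\tag{3}$$

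By Hoeffding's inequality, the choice fails to be good with probability at most

$$2^{q+1}\big(\exp(-2\gamma^2M/C^2)+\exp(-M/200)\big).$$

Take M = poly(N) so large that this is at most 2^{−N−1} and q·exp(−M/400) ≤ 2^{−N}. Fix a good choice.

**Step 3: the signed simulation.** Run D(x), answering each query u by the majority of A(u;r₁), …, A(u;r_M).

Under φ\*, these M runs are independent given the past. By (3) and Hoeffding's inequality, a query in the promise is answered wrongly with probability at most exp(−M/200). So the output differs from L(x) with probability at most q·exp(−M/200).

A *transcript* σ lists the outcomes of all draws in this computation. Let wt(σ) be the product of their signed weights. The weights at each draw sum to 1, so Σ_σ wt(σ) = 1.

Condition (2) holds for every u ∈ U, including queries reached after wrong answers. Together with (1), it gives, for every transcript,

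$$|\mathrm{wt}(\sigma)|\le \exp(2\gamma Mq)\Pr_{\varphi^*}[\sigma]=\exp(M/400)\Pr_{\varphi^*}[\sigma].$$

Let F(x) be the total signed weight of the accepting transcripts. Since all the weights sum to 1,

$$|F(x)-L(x)|\le\sum_{\sigma\text{ with wrong output}}|\mathrm{wt}(\sigma)|\le q\exp(-M/400)\le2^{-N}.$$

**Step 4: removing the oracle.** By the closure properties, F is a counting function of (x, 1^N, r₁, …, r_M) relative to a PH oracle. Apply [TO] to its numerator, with error at most 2^{−2N−2} per input. A union bound over |x| ≤ N adds failure probability at most 2^{−N−1}. Hence L is approximable. ∎

## 5. The collapse

The next lemma is the standard lowness argument for AWPP (see [FR]).

**Lemma 7.** Suppose a machine with oracle L has 2^p paths. Each path makes at most p queries, of length at most p, and outputs ±1. Suppose |F(z) − L(z)| ≤ η = 2^{−2p−3} for all |z| ≤ p.

Replace each query z by two branches: answer 1 with weight F(z), and answer 0 with weight 1 − F(z). Then the weighted sum of outputs differs from the true sum by less than 1/2.

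*Proof.* Fix a path, and group its incorrect answer sequences by their first wrong answer. Their total absolute weight is at most pη(1+2η)^p ≤ 2pη. The weights of all sequences sum to 1, so the path's contribution changes by at most 4pη. Finally, 2^p·4pη < 1/2. ∎

The true sum is an integer, and a PP machine accepts when it is at least 1. If F is a counting function, so is the weighted sum. Comparing it with 1/2 is then a single PP query.

**Theorem 8.** If every language in P^{#P} is approximable, then CH = BP·PP = ZPP^PP.

*Proof.* Let L be approximable and let L′ ∈ PP^L. Lemma 7 gives a language K ∈ PP such that, with probability at least 1 − 2^{−N−1} over ω,

$$L'(x)=K(x,1^N,\omega)\quad\text{for all }|x|\le N.$$

Thus L′ ∈ BP·PP.

By hypothesis K is approximable. Use its approximator with independent randomness, and with a parameter exceeding N and the lengths of all these inputs to K. This shows that L′ is approximable too. By induction on the level, CH ⊆ BP·PP. Since BP·PP ⊆ PP^PP, all three classes are equal.

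It remains to show that PP^PP ⊆ ZPP^PP. By [V], we may take the oracle to be the language of pairs (X,i) such that bit i of the permanent of the 0/1 matrix X is 1. With p as in Lemma 7, only matrices of order at most p and indices 0 ≤ i < p² matter. All other queries have answer 0.

Choose ω, and let Fᵢ(X) be the resulting approximator of these bits. Put P(X) = Σᵢ 2ⁱFᵢ(X), with P = 1 on the empty matrix. Let X_j be X with its first row and jth column removed. As in [ABMS], we test the row expansion and the range of the values:

$$\Delta=\sum_X\Big[\Big(P(X)-\sum_jx_{1j}P(X_j)\Big)^2+\sum_iF_i(X)^2\big(1-F_i(X)\big)^2\Big].$$

The outer sum is over all 0/1 matrices of orders 1 to p. Since Δ is a counting function, one PP query decides whether Δ ≤ τ², where τ = 2^{−p²−2p−4}.

The true bits give Δ = 0. So if the approximator's parameter is a sufficiently large polynomial in p, the test passes with probability at least 1/2.

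Suppose it passes. Then each Fᵢ(X) is within 2τ of a bit βᵢ(X). The integers Q(X) = Σᵢ 2ⁱβᵢ(X) satisfy the row expansion up to error

$$\tau+(p+1)2^{p^2+1}\tau<1.$$

They therefore satisfy it exactly, and induction on the order gives Q = Per. So every βᵢ(X) is correct. Since 2τ ≤ 2^{−2p−3}, Lemma 7 applies, and one more PP query gives the right answer with certainty.

If the test fails, choose a new ω. ∎

## 6. Reductions have bounded energy

By Theorems 5 and 8, it suffices to turn each reduction R into a bounded-energy algorithm for Π.

Fix an input u, and let t = poly(|u|) bound the running time of R. It makes at most t queries, all with n, k ≤ t. For nonadaptive R, let ν(n,k,y) be the probability that (n,k,y) appears on its list. The sum of ν over all queries is at most t. Following [BT], we separate out the queries that R asks disproportionately often.

### Proof of Theorem 1

We may assume that the listed queries are distinct. Using the approximations from Section 3, call a query *light* if

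$$\tilde\nu(n,k,y)\le4t^2\,\tilde\mu_n(y),$$

and *heavy* otherwise. This can be decided with a PH oracle.

A light query has ν ≤ 16t²μₙ(y). A heavy query has ν > t²μₙ(y). So for each n, k ≤ t, the heavy queries have μₙ-measure at most 1/t ≤ 1/k. For other (n,k) there are none. It follows that

> (★) any oracle that is accurate to 1/k on all light queries is an estimator.

**The algorithm.** Run R, and answer heavy queries by 0. For a light query, take an approximation a′ of aₙ(y) to within 1/(4t), given by counting functions. Put

$$b_0=|a'|^2,\qquad b_1=|a'+1|^2,\qquad b_2=|a'+i|^2.$$

These are nonnegative counting functions, and

$$\operatorname{Re}a'=(b_1-b_0-1)/2,\qquad \operatorname{Im}a'=(b_2-b_0-1)/2.\tag{4}$$

Let Z(r) be the sum of b₀ + b₁ + b₂ over the listed light queries. Then

$$\mathbb E_rZ\le16t^2\sum_{n,k\le t}\mathbb E_{\mu_n}\big[3(|a_n|+2)^2\big]\le B/100$$

for some B = poly(|u|) with B ≥ 1. This is the only use of the second-moment assumption.

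Let H be the least power of two with H ≥ 8tB². To estimate each b ∈ {b₀, b₁, b₂}, make J draws of total weight b/H. Output H times the fraction of outcomes other than ⊥. Substitute the three estimates into (4), round to the answer format, and give the result to R.

**Energy.** For every sequence of outcomes, the total weight is JZ(r)/H. So (b) holds whenever J is polynomial.

**Correctness.** Fix a response φ. If b ≤ B, the bias of its estimate is

$$|H\varphi(b/H)-b|\le b^2/H\le1/(8t).$$

Choose J = poly(|u|) so that the sampling error exceeds 1/(8t) with probability at most 1/(300t). Suppose all three values b are at most B. Then, except with probability 1/(100t), the answer has error at most

$$\frac{\sqrt2}{4t}+\frac1{4t}+\frac{\sqrt2}{8k}<\frac1k.$$

By Markov's inequality, Z ≤ B with probability at least 0.99. Thus all listed light queries are answered accurately with probability at least 0.98.

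For the analysis, run the estimation procedure in advance, independently, for every light query with n, k ≤ t. Replace each inaccurate entry of this table by an accurate one. Answer heavy queries by 0 and all remaining queries accurately.

By (★), the resulting random oracle is always an estimator. It is independent of r, so R succeeds with it with probability at least 2/3 when u is in the promise. Our algorithm uses the uncorrected table, and the two runs differ with probability at most 0.02. Since 2/3 − 0.02 > 3/5, condition (a) holds. ∎

### Proof of Theorem 3

Call a query light if it satisfies the tail certificate. Then (★) still holds. Assume that R never repeats a query, and use the same algorithm.

Now Z ≤ B for some polynomial B on every sequence of outcomes. This gives (b), even when R is adaptive.

Given the past, each new light query is answered inaccurately with probability at most 1/(100t). The runs with the corrected and uncorrected tables agree until the first such answer. So they differ with probability at most 0.01, which gives (a). ∎

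### Proof of Theorem 4

Write πₙ(s) for the marginal probability of s. Let H be the least power of two with H ≥ 200t². To answer a listed query (n,k,s), make J draws with weights

$$w_v=\frac{\pi_n(s,v)}{H\,\tilde\nu(n,k,s)}.$$

Return the first outcome other than ⊥, or a fixed string if there is none. Conditional on some draw succeeding, the answer has exactly the law πₙ(v | s).

Put b = πₙ(s)/ν̃(n,k,s), so the total weight of each draw is W = b/H. Let Z(r) be the sum of b over the distinct listed queries. Then

$$\mathbb E_rZ\le\sum_{n,k\le t}\sum_s\pi_n(s)=t^2.$$

The energy is at most tJZ/H. This gives (b) for polynomial J.

Call a query heavy if ν(n,k,s) > t²πₙ(s), and light otherwise. A listed light query has b ≥ 1/(4t²). With probability at least 0.99 we have Z ≤ 100t². In that case every listed light query satisfies

$$\frac1{1600t^4}\le W\le\frac12,\qquad\text{and hence}\qquad \varphi(W)\ge \frac W2\ge\frac1{3200t^4}.$$

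For a suitable polynomial J, all listed light queries therefore have a successful draw, with overall probability at least 0.98.

Consider the oracle that samples exactly from πₙ(v | s) on light queries and runs our procedure on heavy ones. For each (n,k), the heavy puzzles have probability at most 1/k, so this oracle is an inverter. Our algorithm can be coupled with R using this inverter so that they differ with probability at most 0.02. This gives (a). ∎

### Proof of Corollary 2

Let L ∈ PP^{L₀} with L₀ ∈ PP. For some constant c, the reduction from L₀ to Π makes queries of length at most |z|^c on long inputs z.

For β > 0, let Π_β be Π with each instance u padded by 2^{⌈|u|^β⌉} symbols. On padded instances, the reduction has time to write k in unary. By the proof of Theorem 1, Π_β has a bounded-energy algorithm.

Pad each instance z of L₀ by 2^{⌈|z|^{cβ}⌉} symbols. The resulting language lies in P^{Π_β}, so it is approximable by Theorem 5. Lemma 7 now gives a BP·PP algorithm for L running in time 2^{O(N^{c′β})}, where c′ does not depend on β. Take β = α/c′. ∎
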